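\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Run-Length Grammars of $\delta$-Optimal Size \\ without Recompression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The repetitiveness of a string with $d_k$ distinct substrings of each length $k$ can be measured by $\delta=\max_k d_k/k$. Kociumaka, Navarro, and Prezza proved that every string of length $n$ has a run-length context-free grammar of size $O(\delta\log\frac{n}{\delta})$, and that one can be found in $O(n)$ expected time. Their proof and its successors parse the string in rounds, each acting on the output of the previous one. They must hold back the symbols that grow too fast, and show by induction that the parsing stays local and becomes sparse.

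We give a shorter proof of the same result, in which every level of the grammar is read directly from the text. The text is cut according to the minimum of a random order in a sliding window. Because repeated substrings in a window are counted with multiplicity, a single probability estimate covers periodic and aperiodic text alike. Because consecutive pieces overlap, each piece determines its own production. A double count then bounds the expected size of each level by $O(\delta)$. The alphabet-sensitive bound $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ follows as well.
\end{abstract}

\section{Introduction}

A repetitive text has few distinct substrings. The measure $\delta$~\cite{RRRS13,CEKNP21} turns this observation into a number, and Kociumaka, Navarro, and Prezza~\cite{KNP23} determined how much compression that number guarantees: a string $S[1\dd n]$ fits in $O(\delta\log\frac{n}{\delta})$ words, and no smaller function of $n$ and $\delta$ suffices.

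Their central theorem is that this space is reached by a \emph{run-length grammar}, a context-free grammar that may also use constant-size rules $A\to B^t$. In symbols, the smallest such grammar has size $g_{rl}=O(\delta\log\frac{n}{\delta})$. This matters because a run-length grammar can be accessed and searched in space proportional to its size~\cite{CEKNP21}. The bound is false for ordinary grammars~\cite{KNP23}, so any proof has to account for periodicity. We know of three proofs:

\begin{LaTeXdescription}
\item[Restricted recompression~\cite{KNP23}] builds on~\cite{Jez15,KRRW24}. It alternates rounds that collapse runs with rounds that collapse randomly chosen pairs, and it pauses the symbols whose expansions exceed a slowly growing threshold. Separate inductions over the rounds show that equal expansions receive equal symbols, that phrase boundaries depend on short contexts, and that the boundaries are sparse in expectation.
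\item[Restricted block compression~\cite{KNO24}] replaces the pairs by blocks that end at local minima of a random order. It retains the alternation, the pausing, and the inductions for locality and sparsity, and it adds a tail bound on the block lengths.
\item[Deterministic restricted recompression~\cite{KK23}] removes the randomness from the first proof by letting a potential function choose the pairs.
\end{LaTeXdescription}

Recent indexes of $\delta$-bounded size still use restricted recompression~\cite{NT26} or another parsing in rounds with pausing~\cite{Kos26}. The difficulty in all these analyses has one source. The input of each round is the outcome of all the earlier rounds, whereas $\delta$ describes only the original text.

\subsection{Our contributions}

We prove the theorem without iterated parsing. At each scale $w=1,2,4,\ldots$ we cut the original text afresh, and we make no attempt to align the cuts of different scales.

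\begin{enumerate}
\item In Section~\ref{sec:ub}, we prove that $g_{rl}=O(\delta\log\frac{n}{\delta})$ for every string (Theorem~\ref{thm:main}). The proof uses no outside result. It has one cutting rule and no pausing, and neither locality nor sparsity requires an induction. It also gives the bound $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ of the journal version of~\cite{KNP23}, for alphabet size $\sigma$ (Corollary~\ref{cor:sigma}).
\item In Section~\ref{sec:alg}, we build such a grammar in $O(n)$ expected time, and $O(n\log n)$ time with high probability, with the size bound holding in the worst case (Theorem~\ref{thm:alg}). These are the guarantees of~\cite{KNP23}. Here we rely on the linear-time construction of suffix and LCP arrays.
\end{enumerate}

The ingredients come from earlier work. Sampling by sliding-window minima, with its $\frac{2}{w+1}$ estimate, is the winnowing or minimizer technique~\cite{SWA03,RHHMY04}. Selecting a position when the minimum is at an end of its window is how string synchronizing sets are built~\cite{KK19}; there, periodic substrings are treated separately. Numbering the repeated substrings before taking the minimum goes back to Broder~\cite{Bro97}. Phrases that overlap in their delimiters are used in prefix-free parsing~\cite{BGKLMM19}. Charging to leftmost occurrences is the usual way to obtain bounds in terms of $\delta$~\cite{RRRS13,KNP23}, and our version is closest to the analysis of block trees in~\cite{KNP23}. What is new, to our knowledge, is that numbered repeats remove the periodic case from the sampling rule, and that unrelated samples at successive scales already form a grammar of optimal size.

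\section{Basic concepts}\label{sec:basic}

Let $S[1\dd n]$ be a string over $\Sigma=\{1,\ldots,\sigma\}$. We write $[i\dd j)$ for $\{i,\ldots,j-1\}$ and $S[i\dd j)$ for $S[i]\cdots S[j-1]$, and similarly with other brackets. An integer $p\ge 1$ is a \emph{period} of a string if any two of its symbols at distance $p$ are equal. Inside asymptotic bounds, $\log x$ stands for $\max(1,\log_2 x)$.

\begin{definition}[\cite{RRRS13,CEKNP21}]
For $k\ge 1$, let $d_k$ count the distinct substrings of $S$ of length $k$, and let $\delta=\max_{k} d_k/k$. Thus $1\le d_1\le\delta\le n$.
\end{definition}

A \emph{run-length grammar} is an acyclic grammar with one rule per nonterminal, of the form $A\to B_1\cdots B_m$ (of size $m$) or $A\to B^t$ (of size $2$). We write $g_{rl}$ for the least total size of such a grammar generating $S$.

A \emph{run} of a sequence is a maximal block of equal consecutive elements. A right-hand side with $r$ runs can be written in size at most $3r$, using one auxiliary nonterminal per run. Deleting elements from a sequence never increases its number of runs. We may therefore allow nonterminals that generate the empty string, and delete them before encoding the runs.

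To avoid boundary cases, we extend $S$ to a string $T$ indexed by all the integers, with $T[i]=S[i]$ for $i\in[1\dd n]$ and $T[i]=\#\notin\Sigma$ elsewhere. A string is \emph{blank} if all its symbols are $\#$. A nonblank substring of $T$ lies inside $S$ or crosses one of its two ends, so
\begin{equation}\label{eq:pad}
\text{$T$ has at most $d_k+2k$ distinct nonblank substrings of length $k$.}
\end{equation}

\section{Bounding the run-length grammar size}\label{sec:ub}

We first cut $T$ at a single scale, then assemble the scales into a grammar, and finally bound its size.

\subsection{Cutting the text via window minima}

Fix a power of two $w\ge 1$, which we call the \emph{level}.

\begin{definition}[Winners]\label{def:winner}
The \emph{key} at position $i$ is $K_i=T[i\dd i+2w)$, and \emph{window} $i$ is the list $K_i,\ldots,K_{i+w-1}$. A key $X$ that appears $t$ times in a window gives it the \emph{tickets} $(X,1),\ldots,(X,t)$, so every window holds exactly $w$ distinct tickets. Order the set $(\Sigma\cup\{\#\})^{2w}\times[1\dd w]$ of all possible tickets uniformly at random. The \emph{winner} $M_i$ is the key on the smallest ticket of window $i$.
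\end{definition}

\begin{definition}[Cuts and pieces]\label{def:cut}
Position $i$ is a \emph{cut} if $M_i=K_i$ or $M_i\ne M_{i+1}$. If $i<i'$ are consecutive cuts, the \emph{piece} starting at $i$ is the string $T[i\dd i'+2w)$.
\end{definition}

Consecutive pieces thus overlap in one key. At level $1$, every position is a cut. The first lemma holds for every fixed order of the tickets.

\begin{lemma}\label{lem:local}
Any $w$ consecutive positions include a cut, so pieces have length at most $3w$. The string $T[i\dd i+4w)$ determines whether a piece starts at $i$, and which one.
\end{lemma}
\begin{proof}
Given $i$, we have $M_i=K_j$ for some $j\in[i\dd i+w)$. If $[i\dd j)$ has no cut, then $M_j=M_i=K_j$, so $j$ is a cut.

Whether $i$ is a cut depends only on $K_i,\ldots,K_{i+w}$, that is, on $T[i\dd i+3w)$. Hence $T[i\dd i+4w)$ determines all the cuts in $[i\dd i+w]$. If $i$ is a cut, these include the next one.
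\end{proof}

Cuts can be dense: inside a long block $\mathtt{aa}\cdots\mathtt{a}$, every position is one. A run-length grammar, however, pays only for runs of equal pieces, and these are few.

\begin{lemma}\label{lem:runs}
For a finite interval $I$, let $R_w(I)$ be the number of runs in the sequence of level-$w$ pieces starting in $I$. Then $\Exp[R_w(I)]\le 3+6|I|/w$.
\end{lemma}
\begin{proof}
Windows $i$ and $i+1$ either hold the same tickets or share $w-1$ of the $w+1$ tickets in their union. If the smallest ticket of the union is shared, then $M_i=M_{i+1}$. Thus
\[\Pr[M_i\ne M_{i+1}]\le \tfrac{2}{w+1},\]
and in expectation $I$ splits into at most $1+2|I|/w$ maximal subintervals with a constant winner. It suffices to show that the pieces starting in such a subinterval $J$, with winner $X$, form at most three runs.

A position of $J$ other than the last is a cut if and only if $X$ occurs there. So let $Y$ be any piece starting in $J$ other than the last two. Then $|Y|=2w+q$ with $1\le q\le w$, and $X$ occurs in $Y$ exactly at offsets $0$ and $q$. In particular, $q$ is a period of $X$, and the smallest period $p$ of $X$ satisfies $p\le q$. Since $p+q\le 2w$, any two positions of $Y$ at distance $p$ lie in a common copy of $X$. Hence $Y$ has period $p$, so $X$ occurs at offset $p$, and $q=p$. Every such $Y$ is therefore the same string: $X$ followed by its last $p$ symbols.
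\end{proof}

This is where the tickets are needed. If we ordered the keys themselves, a window leaving a long block of $\mathtt{a}$s could hold $1,2,\ldots,w$ distinct keys in turn, and its minimum would change about $\frac12+\frac13+\cdots+\frac1w$ times in expectation.

\subsection{Grammar construction via overlapping pieces}

Let $i<i'$ be consecutive cuts of level $w\ge 2$. The \emph{children} of the piece starting at $i$ are the pieces of level $w/2$ that start in $[i\dd i')$, from left to right. There may be none.

\begin{construction}\label{con:grammar}
Let $W$ be the smallest power of two with $W\ge n/\delta$, and draw the ticket orders of the levels $1,2,4,\ldots,W$ independently. For each level, create one nonterminal per distinct nonblank piece, with the following rules:
\begin{itemize}
\item A piece of level $1$ produces its first symbol, or the empty string if that symbol is $\#$.
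\item A piece of level $w\ge 2$ produces its nonblank children.
\end{itemize}
The start symbol produces the sequence of all nonblank pieces of level $W$, from left to right.
\end{construction}

A piece serves only as the name of a nonterminal; it is not the string to which that nonterminal expands.

\begin{lemma}\label{lem:correct}
Construction~\ref{con:grammar} is well defined and generates $S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local} at level $w/2$, the children of a level-$w$ piece $Y=T[i\dd i'+2w)$ are determined by the strings $T[j\dd j+2w)$ for $j\in[i\dd i')$. These all lie inside $Y$. Hence equal pieces have equal lists of children, and blank pieces have only blank children.

The intervals $[i\dd i')$ of a level partition the integers. Applying the rules to the sequence of all nonblank pieces of level $w$ therefore gives the sequence of all nonblank pieces of level $w/2$. At level $1$ a piece starts at every position, so the last step gives $S$.
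\end{proof}

\subsection{Size of the grammar}

The \emph{cost} of a piece of level $w\ge2$ is one plus the number of adjacent unequal pairs in its list of children. Its rule can be written in size at most three times its cost. Let $C_w$ be the total cost of the distinct nonblank pieces of level $w$.

\begin{lemma}\label{lem:level}
Every level $w\ge 2$ satisfies $\Exp[C_w]\le 36\,(10+d_{5w}/w)=O(\delta)$.
\end{lemma}
\begin{proof}
Let $L$ be the set of positions $j$ such that $T[j\dd j+5w)$ has no occurrence starting before $j$. This set is not random. Blank strings have no leftmost occurrence, so $|L|\le d_{5w}+10w$ by~\eqref{eq:pad}.

For each distinct nonblank piece, take the leftmost cut $i$ at which it starts, and let $c(i)$ be its cost. Let $F$ be the set of these cuts. If $i\in F$, then $T[i\dd i+4w)$ has no earlier occurrence, by Lemma~\ref{lem:local}. Neither does any fragment containing it, so all the $w$ positions $j\in(i-w\dd i]$ belong to $L$. Consequently,
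\[
w\,C_w \;=\; \sum_{j\in L}\ \sum_{i\in F\cap[j\dd j+w)} c(i)
\;\le\; \sum_{j\in L}\Bigl(R_w\bigl([j\dd j+w)\bigr)+R_{w/2}\bigl([j\dd j+2w)\bigr)\Bigr).
\]
To see the inequality, note that the pieces in the inner sum are distinct, so the first term bounds their number. Their lists of children are disjoint contiguous parts of the sequence of level-$w/2$ pieces starting in $[j\dd j+2w)$, so the second term bounds the number of adjacent unequal pairs. By Lemma~\ref{lem:runs}, the two terms have expectations at most $9$ and $27$. Thus $w\,\Exp[C_w]\le 36\,|L|$.
\end{proof}

It remains to add up the levels.

\begin{theorem}\label{thm:main}
For every string of length $n$ and measure $\delta$, Construction~\ref{con:grammar} gives a run-length grammar of expected size $O(\delta\log\frac{n}{\delta})$. In particular, $g_{rl}=O(\delta\log\frac{n}{\delta})$.
\end{theorem}
\begin{proof}
Pieces of level $1$ have length $3$, so by~\eqref{eq:pad} their rules have total size $O(\delta)$. Each of the other $\log_2 W=O(\log\frac{n}{\delta})$ levels has expected size $O(\delta)$ by Lemma~\ref{lem:level}. The nonblank pieces of level $W$ start in $(-3W\dd n]$, so by Lemma~\ref{lem:runs} the start rule has at most $21+6n/W=O(\delta)$ runs in expectation. Some choice of the orders gives at most the expected size, and every choice generates $S$ by Lemma~\ref{lem:correct}.
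\end{proof}

On a small alphabet, the lowest levels are cheaper. The calculation is a standard one (cf.~\cite[Fact~3.1]{KNO24}).

\begin{corollary}\label{cor:sigma}
For $\sigma\ge 2$, the same grammar has expected size $O(\delta\log\frac{n\log\sigma}{\delta\log n})$.
\end{corollary}
\begin{proof}
If $\delta\le\sqrt n$, the claimed bound is $\Omega(\delta\log n)$, and Theorem~\ref{thm:main} applies. Otherwise, let $\lambda=\frac12\log_\sigma n\le\sqrt n$. A level with $5w\le\lambda$ has $w\le\delta$ and $d_{5w}\le\sigma^\lambda\le\delta$, so $\Exp[C_w]=O(\delta/w)$. These levels contribute $O(\delta)$ in total, and only $O(\log\frac{W}{\lambda})=O(\log\frac{n\log\sigma}{\delta\log n})$ levels remain.
\end{proof}

\section{Building the grammar in linear time}\label{sec:alg}

Scanning the whole text at every level would take $O(n\log\frac{n}{\delta})$ time. Since a piece determines its children, we can instead work from the top level down and scan only the distinct pieces.

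As in~\cite{KNP23}, we assume $\sigma=n^{O(1)}$ and a randomized word RAM with $\Theta(\log n)$-bit words. The \emph{suffix array} of a string lists its suffixes in lexicographic order, and the \emph{LCP array} holds the lengths of the longest common prefixes of neighbors in that list. For a string of length $N$ over $[0\dd\sigma]$, both can be computed in $O(N+\sigma)$ time~\cite{KSB06,KLAAP01}. We encode $\#$ as $0$.

\begin{lemma}\label{lem:scan}
Given a level $w$ and a string $Z[1\dd N]$, in $O(N+\sigma)$ expected time we can draw the order of the tickets arising in $Z$, find the pieces of $Z$ that start in $[1\dd N-4w+1]$, and give them integer names that agree exactly when the pieces do.
\end{lemma}
\begin{proof}
The occurrences of a key are contiguous in the suffix array, so one scan of the LCP array names the keys. A key with $t$ occurrences in $Z$ has at most $t$ tickets. We store these tickets, at most $N$ in all, in an array grouped by key, and rank them with a random permutation.

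We then slide the window, maintaining the multiplicity of each key and the smallest ticket. A step takes constant time unless the smallest ticket leaves, in which case we recompute it in $O(w)$ time. This happens with probability at most $1/w$ per step. The winners give the cuts. Finally, the piece between cuts $i$ and $i'$ is covered by its first and last keys, so we name the pieces by radix sorting the triples $(K_i,\,i'-i,\,K_{i'})$, with keys replaced by their names.
\end{proof}

\begin{theorem}\label{thm:alg}
Given $S[1\dd n]$, a run-length grammar for $S$ of worst-case size $O(\delta\log\frac{n}{\delta})$ can be built in time that is $O(n)$ in expectation and $O(n\log n)$ with high probability. The same holds with the size bound of Corollary~\ref{cor:sigma}.
\end{theorem}
\begin{proof}
We rename the symbols by radix sorting, so that the working alphabet has size $d_1\le\delta$. For $k\le n$, the value $d_k$ equals $n-k+1$ minus the number of LCP entries of $S$ that are at least $k$. This gives $\delta$ and $W$ in $O(n)$ time.

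Applying Lemma~\ref{lem:scan} at level $W$ to $T(-3W\dd n+4W]$ yields the start rule and the distinct nonblank pieces of that level, in $O(n)$ expected time. Then, for $w=W/2,\ldots,1$, we apply the lemma at level $w$ to the concatenation $Z$ of the distinct nonblank pieces of level $2w$. The children of such a piece $Y$ are the pieces starting in its first $|Y|-4w$ positions. By Lemma~\ref{lem:local}, they do not depend on the neighbors of $Y$ in $Z$. Keeping the nonblank children, we obtain the rules of level $2w$ and all the distinct nonblank pieces of level $w$.

We have $|Z|\le 6w\,C_{2w}$, so level $w$ takes $O(\delta w)$ expected time by Lemma~\ref{lem:level}. The sum over the levels is $O(\delta W)=O(n)$. Deleting the nonterminals with empty expansions and encoding the runs takes one bottom-up pass over the rules already written.

To bound the size in the worst case, we restart, as in~\cite{KNP23}, whenever the time or the size exceeds four times our bound on its expectation. An attempt then takes $O(n)$ time, and Markov's inequality bounds its probability of failure by $\frac14+\frac14$. So $O(1)$ attempts suffice in expectation, and $O(\log n)$ with high probability.
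\end{proof}

\section{Conclusions}

The bound $g_{rl}=O(\delta\log\frac{n}{\delta})$ follows from two facts about a single scale $w$: a piece is determined by $4w$ symbols of the text, and the pieces starting in $w$ consecutive positions form $O(1)$ runs in expectation. The scales need no coordination, because the overlap of the pieces at one level is the context required by the level below. Results that accept an arbitrary run-length grammar, such as the access and search structures of~\cite{CEKNP21}, apply to this grammar unchanged.

Parsing in rounds has uses beyond this theorem. It supports near-optimal search time~\cite{KNO24}, deterministic construction from a Lempel--Ziv parse~\cite{KK23}, and updates~\cite{NT26}. We have not established these properties for Construction~\ref{con:grammar}, and it would be interesting to know whether independent levels simplify them too.

\end{document}
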